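\documentclass[aip,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\mel}[3]{\langle #1|#2|#3\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sharp spectral conditions for the Kadison--Schwarz property of unital maps on $M_d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kadison--Schwarz (KS) property lies between positivity and $2$-positivity, and beyond qubits there are few ways to test it. We give an explicit sufficient condition for an arbitrary unital map on $M_d$, $d\ge3$, in terms of the three largest singular values of its shifted Bloch matrix. The condition is optimal whenever the second and third of these values coincide. It determines exactly how far the Bloch parameters may spread: all unital trace-preserving maps with parameters in $[a,b]$ are KS if and only if $a\ge-1/d$ and $(d-1)(b-a)\le2(1-b)$. This corrects and extends a recently proposed criterion on $M_3$. We also find the optimal radius at every level of the $k$-KS hierarchy, classify the KS maps in a three-parameter qutrit family, and construct indecomposable KS maps on $M_3$ with diagonal Bloch matrix.
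\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Complete positivity of a map between matrix algebras can be read off from the spectrum of one matrix. No comparable test is available for the weaker positivity properties that arise in entanglement theory and in non-Markovian dynamics. One of these is the Kadison--Schwarz (KS) property \cite{Kadison,Choi}, which is strong enough to imply basic trace inequalities of quantum information theory \cite{CMH}.

Exact descriptions of KS maps rely on low dimension or on symmetry. They are known for covariant qubit maps \cite{CB}, for mixtures of the identity or the transposition with the completely depolarizing channel \cite{Tomiyama}, and for certain other covariant maps and generators \cite{GI,CM}. Without symmetry, Kossakowski \cite{Kossakowski} showed that a unital trace-preserving map is positive if its Bloch matrix has norm at most $1/(d-1)$. Mukhamedov and Chru\'sci\'nski \cite{MC} obtained sufficient conditions for the $k$-KS property of affine combinations of a $k$-positive map with the completely depolarizing channel.

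Rutkowski \cite{Rutkowski} proposed that a unital positive map on $M_3$ with Bloch matrix $\diag(\mu_1,\dots,\mu_8)$ is KS when the spread $\max_{i,j}|\mu_i-\mu_j|$ lies below a variationally defined threshold. As explained in Remark~\ref{rem:source}, that threshold vanishes identically, and the statement fails even at zero spread. The underlying idea is nevertheless right, and we determine its optimal form. On $M_3$ it reads
\begin{equation}
\mu_{\min}\ge-\tfrac13,\qquad \mu_{\max}-\mu_{\min}\le1-\mu_{\max}.
\label{eq:qutrit}
\end{equation}
No weaker condition on $\mu_{\min}$ and $\mu_{\max}$ suffices, even for maps known to be positive.

We derive \eqref{eq:qutrit} from a criterion that holds in every dimension $d\ge3$ and assumes neither positivity, nor trace preservation, nor any symmetry of the Bloch matrix. The key step is to reduce the KS inequality to orthonormal pairs of vectors. Each pair probes only three orthonormal directions in Bloch space, so three singular values are enough.

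Sections~\ref{sec:ks} and \ref{sec:bloch} set up the KS inequality and the Bloch representation. Section~\ref{sec:main} contains the criteria and the proofs of their optimality. Section~\ref{sec:examples} treats two diagonal families on $M_3$. The longer computations for these families are in the appendices.

\section{Kadison--Schwarz maps}
\label{sec:ks}

Throughout, $d\ge3$, and $\Phi:M_d\to M_d$ is linear, unital and Hermiticity preserving. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\Phi^*$ for the corresponding adjoint, $e_j$ for the standard basis vectors and $E_{ij}$ for the matrix units. The map is \emph{KS} if
\begin{equation}
\Phi(X^\dagger X)\ge\Phi(X)^\dagger\Phi(X)\qquad(X\in M_d),
\end{equation}
and \emph{$k$-KS} if $\id_k\otimes\Phi$ is KS. KS maps are positive, and unital $2$-positive maps are KS \cite{Choi}.

The KS defect of a block matrix is the sum of the defects of its rows. Hence $\Phi$ is $k$-KS exactly when
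\begin{equation}
F_\Phi:=\sum_{j,l=1}^k\mel{\psi_j}{\Phi(X_j^\dagger X_l)}{\psi_l}
-\Bigl\|\sum_{l=1}^k\Phi(X_l)\psi_l\Bigr\|^2
\label{eq:F}
\end{equation}
is nonnegative for all matrices $X_l$ and vectors $\psi_l$. By unitality, $F_\Phi$ does not change when multiples of $\I$ are added to the $X_l$. For $k=1$ we write $F_\Phi(X,\psi)$ and define
\begin{align}
G_\Phi(X,\psi,\phi)&:=F_\Phi(X,\psi)+\|\Phi(X)\psi-\phi\|^2\notag\\
&=\mel{\psi}{\Phi(X^\dagger X)}{\psi}\notag\\
&\quad-2\re\mel{\phi}{\Phi(X)}{\psi}+\|\phi\|^2 .
\label{eq:G}
\end{align}
Thus $\Phi$ is KS if and only if $G_\Phi\ge0$. Since $G_\Phi$ is affine in $\Phi$, the KS maps form a closed convex set, and so do the $k$-KS maps. Moreover,
\begin{equation}
G_\Phi(X+z\I,\psi,\phi+z\psi)=G_\Phi(X,\psi,\phi),\qquad z\in\mathbb C.
\label{eq:gauge}
\end{equation}

It is customary to use this freedom to make $X$ traceless. We use it instead to make $\phi$ orthogonal to $\psi$. This gives the following Schur-complement test, a variant of the tracial characterization in Ref.~\cite{CMH}.

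\begin{lemma}
\label{lem:pairs}
Let $\psi$ be a unit vector and $\rho=\Phi^*(\kb\psi\psi)$. Then $F_\Phi(X,\psi)\ge0$ for all $X$ if and only if, for every unit vector $\phi\perp\psi$, the matrix $K=\Phi^*(\kb\phi\psi)$ satisfies
\begin{equation}
|\Tr K^\dagger X|^2\le\Tr(X\rho X^\dagger)\qquad(X\in M_d).
\label{eq:pairs}
\end{equation}
For $\rho>0$, condition \eqref{eq:pairs} means $\Tr(K\rho^{-1}K^\dagger)\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauge} it suffices to test $G_\Phi(X,\psi,z\phi)$ with $\phi\perp\psi$ a unit vector. The minimum over $z\in\mathbb C$ is $\Tr(X\rho X^\dagger)-|\Tr K^\dagger X|^2$. The last statement is the Cauchy--Schwarz inequality, with its equality case, for $K\rho^{-1/2}$ and $X\rho^{1/2}$.
\end{proof}

\section{Bloch--Gell-Mann representation of unital maps}
\label{sec:bloch}

Put $\tau(X)=\Tr X/d$ and $X_0=X-\tau(X)\I$. Every map under consideration has the form
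\begin{equation}
\Phi(X)=\Tr(\sigma X)\,\I+T(X_0),\qquad \sigma=\Phi^*(\I)/d .
\label{eq:bloch}
\end{equation}
Here $\sigma$ is Hermitian with unit trace, and $T$ is a real linear operator on the traceless Hermitian matrices, extended complex linearly. Any such pair $(\sigma,T)$ can occur. The matrix of $T$ in the generalized Gell-Mann basis $\{\lambda_j\}$ is the \emph{Bloch matrix}, and $\|T\|$ denotes its operator norm. The adjoint map is
\begin{equation}
\Phi^*(Y)=(\Tr Y)\,\sigma+T^{\mathsf T}(Y_0).
\label{eq:adjoint}
\end{equation}

Let $\nu$ be the smallest eigenvalue of $\Phi^*(\I)$. Then $\nu\le1$, with equality exactly when $\Phi$ preserves the trace. We abbreviate ``unital and trace preserving'' to UTP. This term does not include positivity.

Set $\kappa=(d-1)/d$. For a unit vector $\chi$ one has $\|(\kb\chi\chi)_0\|_2^2=\kappa$. Therefore
\begin{equation}
|\mel\chi H\chi|\le\sqrt\kappa\,\|H\|_2\qquad\text{if }\Tr H=0.
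\label{eq:traceless}
\end{equation}
An orthonormal pair $(\psi,\phi)$ determines three orthonormal traceless Hermitian matrices $H_1,H_2,H_3$ through
\begin{equation}
(\kb\psi\psi)_0=\sqrt\kappa\,H_1,\qquad \kb\phi\psi=\frac{H_2+iH_3}{\sqrt2}.
\label{eq:triple}
\end{equation}

Finally, for $0\le t<1$ write $\Phi=t\id+(1-t)\Psi$. The unital map $\Psi$ has
\begin{equation}
T_\Psi=\frac{T-t}{1-t},\qquad \nu_\Psi=\frac{\nu-t}{1-t},
\label{eq:shift}
\end{equation}
where $T-t$ means $T$ minus $t$ times the identity. By convexity, $\Phi$ is $k$-KS whenever $\Psi$ is.

\section{Main results: sharp Kadison--Schwarz conditions}
\label{sec:main}

\begin{theorem}
\label{thm:sv}
Let $0\le t<1$, and let $s_1\ge s_2\ge\cdots$ be the singular values of $T-t$.

(a) The map $\Phi$ is KS if
\begin{equation}
(d-1)s_1+\frac{d}{1-t}\,\frac{s_2^2+s_3^2}{2}\le\nu-t .
\label{eq:suff}
\end{equation}

(b) Suppose instead that
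\begin{equation}
(d-1)s_1+\frac{d}{1-t}\Bigl(\frac{s_2+s_3}{2}\Bigr)^2>\nu-t .
\label{eq:nec}
\end{equation}
Then there is a unital map $\Phi'$ that is not KS, has the same $\sigma$, and whose shifted Bloch matrix $T'-t$ has the same singular values as $T-t$.
\end{theorem}

The two bounds coincide when $s_2=s_3$. In that case \eqref{eq:suff} is the best possible condition on $\sigma$ and the singular values of $T-t$. For the spread of the Bloch parameters we obtain a complete answer.

\begin{theorem}
\label{thm:interval}
For real $a\le b$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every UTP map with symmetric Bloch matrix and Bloch spectrum in $[a,b]$ is KS.
\item[(ii)] Every UTP map with $T=\diag(\mu_1,\dots,\mu_{d^2-1})$ and all $\mu_j\in[a,b]$ is KS.
\item[(iii)] $a\ge-1/d$ and $(d-1)(b-a)\le2(1-b)$.
\end{enumerate}
If $-1/(d-1)\le a\le b\le1$, the equivalence remains true when (i) and (ii) are required only of positive maps.
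\end{theorem}

For $d=3$, condition (iii) is \eqref{eq:qutrit}. The operator-norm form of the criterion extends to the whole hierarchy.

\begin{theorem}
\label{thm:k}
Let $1\le k<d$, $0\le t<1$ and $r=\|T-t\|$. The map $\Phi$ is $k$-KS if
\begin{equation}
(kd-1)r+\frac{kd\,r^2}{1-t}\le\nu-t .
\label{eq:ksuff}
\end{equation}
For UTP maps this condition reads
\begin{equation}
\|T-t\|\le\frac{1-t}{kd}.
\label{eq:ball}
\end{equation}
The radius in \eqref{eq:ball} is optimal for all $d$, $k$ and $t$. For $k\le d-2$ it is optimal even among diagonal Bloch matrices.
\end{theorem}

\begin{remark}
\label{rem:source}
Theorem~1 of Ref.~\cite{Rutkowski} assumes that the spread is at most $c_3(\mu)/C_3$. Here $C_3$ is a constant, and $c_3(\mu)$ is the infimum over $X\ne0$ of the scalar part of the KS defect divided by $\|X^\dagger X\|$. The defect vanishes at $X=\I$, so $c_3(\mu)=0$ and only scalar Bloch matrices $T=\mu$ qualify. For these, in any dimension,
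\begin{equation}
F_\Phi(E_{12},e_2)=(1-\mu)(\mu+1/d).
\label{eq:depol}
\end{equation}
Thus on $M_3$ the positive maps with $-1/2\le\mu<-1/3$ satisfy that hypothesis but are not KS, in agreement with Refs.~\cite{Tomiyama,GI}. The terms containing the antisymmetric structure constants do not cancel: for $X=E_{12}$ they contribute $-\mu(1-\mu)\lambda_3/2$ to the defect. We use no result of Ref.~\cite{Rutkowski}.
\end{remark}

\begin{remark}
The closest earlier criteria are those of Ref.~\cite{MC}. For a $k$-positive UTP map $\Lambda$, they give the $k$-KS property of $\theta\Lambda+(1-\theta)\tau(\cdot)\I$ in two ranges: $-1/(kd)\le\theta\le0$, and $\theta\ge0$ with $kd\,\theta^2\le1-\theta$. The case $t=0$ of \eqref{eq:ball} gives the first range for every UTP Hilbert--Schmidt contraction $\Lambda$, with no positivity assumption. The second range follows from Lemma~\ref{lem:dom} below, which builds on the idea in Ref.~\cite{MC} of balancing a positivity margin against a Hilbert--Schmidt bound.
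\end{remark}

\subsection{Proof of Theorem~\ref{thm:sv}}

\noindent\textit{Sufficiency.}
By \eqref{eq:shift} we may take $t=0$. Fix an orthonormal pair $(\psi,\phi)$, and put $n_j=\|T^{\mathsf T}H_j\|_2$ with $H_j$ as in \eqref{eq:triple}. Equations \eqref{eq:adjoint} and \eqref{eq:traceless} give
\[
\rho\ge\Bigl(\frac\nu d-\kappa n_1\Bigr)\I,\qquad \|K\|_2^2=\frac{n_2^2+n_3^2}{2}.
\]
Since the $H_j$ are orthonormal, Ky Fan's maximum principle for $TT^{\mathsf T}$ yields
\[
n_1^2+n_2^2+n_3^2\le s_1^2+s_2^2+s_3^2 .
\]
Also $n_1\le s_1\le1/(d-1)\le\kappa$, by \eqref{eq:suff} and $d\ge3$. The function $\kappa x-x^2/2$ increases on $[0,\kappa]$, so
\begin{align*}
\kappa n_1+\|K\|_2^2&\le\kappa n_1-\tfrac12n_1^2+\tfrac12(s_1^2+s_2^2+s_3^2)\\
&\le\kappa s_1+\tfrac12(s_2^2+s_3^2)\le\nu/d .
\end{align*}
Hence $\rho\ge\|K\|_2^2\,\I$. The Cauchy--Schwarz inequality now gives \eqref{eq:pairs}, and $\Phi$ is KS.

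\medskip\noindent\textit{Optimality.}
Put $m=(s_2+s_3)/2$ and $c=\min\{1,m/(1-t)\}$. Take orthonormal eigenvectors $\chi,\phi$ of $\sigma$ with $\sigma\chi=(\nu/d)\chi$. As $d\ge3$, there is a unit vector $\psi\perp\phi$ with $\langle\chi|\psi\rangle=c$. Let $H_j$ and $H_j'$ be the triples \eqref{eq:triple} of the pairs $(\psi,\phi)$ and $(\chi,\phi)$, respectively. Choose a real operator $S$ with singular values $s_1,s_2,\dots$ such that
\[
SH_1'=-s_1H_1,\quad SH_2'=s_2H_2,\quad SH_3'=s_3H_3,
\]
and define $\Phi'$ by $\sigma$ and $T'=t+S$.

For $X=\kb\phi\chi$ we have $\Tr(\sigma X)=0$ and
\[
SX=m\kb\phi\psi+\tfrac12(s_2-s_3)\kb\psi\phi .
\]
Thus $\Phi'(X)\psi=(tc+m)\phi$. Since $X^\dagger X=\kb\chi\chi$,
\begin{equation}
F_{\Phi'}(X,\psi)=\frac{\nu-t}{d}-\kappa s_1+tc^2-(tc+m)^2 .
\label{eq:witness}
\end{equation}
If $m\le1-t$, the last two terms sum to $-m^2/(1-t)$, and \eqref{eq:witness} is negative by \eqref{eq:nec}. If $m>1-t$, then $c=1$ and \eqref{eq:witness} is smaller than $(1-t)/d+t-1<0$. \qed

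\subsection{An extremal family}

For a unitary $W$, $0\le t<1$ and $r\ge0$, consider the UTP map
\begin{equation}
\Phi_W(X)=tX-rWXW^\dagger+(1-t+r)\tau(X)\I .
\label{eq:PhiW}
\end{equation}
It has $\|T-t\|=r$. Put $\gamma=r/(1-t)$. Since $WYW^\dagger\le d\,\tau(Y)\I$ for $Y\ge0$, the map is positive when $\gamma\le1/(d-1)$. If $W$ is diagonal with entries $\pm1$, then $T$ is diagonal with entries $t\pm r$.

\begin{lemma}
\label{lem:extremal}
Suppose that $We_d=-e_d$ and that there are orthonormal vectors $\chi_1,\dots,\chi_k\perp e_d$ with $\sum_l\mel{\chi_l}{W}{\chi_l}=k\gamma$. If $\gamma>1/(kd)$, then $\Phi_W$ is not $k$-KS.
\end{lemma}

\begin{proof}
In \eqref{eq:F} take $X_l=\kb{e_d}{\chi_l}$ and $\psi_l=W\chi_l$. Then $\Phi_W(X_l)=t\kb{e_d}{\chi_l}+r\kb{e_d}{\psi_l}$, so
\[
\sum_l\Phi_W(X_l)\psi_l=k(t\gamma+r)e_d=k\gamma\,e_d .
\]
The first sum in \eqref{eq:F} equals $k^2(t\gamma^2-r)+k(1-t+r)/d$. Therefore
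\[
F_{\Phi_W}=k^2(1-t)(1+\gamma)\Bigl(\frac1{kd}-\gamma\Bigr)<0.\qedhere
\]
\end{proof}

The required vectors exist whenever $0\le k\gamma\le1$. For $k\le d-2$ take the diagonal matrix $W_0$ whose first $d-1$ entries are $1,-1,1,-1,\dots$ and whose last entry is $-1$. With $\chi_1=\cos\vartheta\,e_1+\sin\vartheta\,e_2$ and $\chi_l=e_{l+1}$ for $l\ge2$, the sum in the lemma is $\cos2\vartheta$ or $1+\cos2\vartheta$. For $k=d-1$ replace the first two entries of $W_0$ by $e^{\pm i\vartheta}$ and take $\chi_l=e_l$. The sum is then $2\cos\vartheta$ or $1+2\cos\vartheta$. In every case it takes all values in $[0,1]$.

\subsection{Proof of Theorem~\ref{thm:interval}}

Put $t=(a+b)/2$ and $r=(b-a)/2$. The second inequality in (iii) is equivalent to $dr\le1-t$. For $0\le t<1$, Theorem~\ref{thm:sv} shows that UTP maps with $\|T-t\|\le(1-t)/d$ are KS.

Assume (iii). If $0\le t<1$, this proves (i). If $t<0$, then $\|T\|\le|a|\le1/d$, and we use the centre $0$ instead. If $t\ge1$, then $a=b=1$ and $\Phi=\id$. Thus (iii) implies (i), which implies (ii).

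Assume (ii). Applying \eqref{eq:depol} to $T=a$ and $T=b$ gives $-1/d\le a\le b\le1$. Suppose that $dr>1-t$. Then $t<1$, and $t>0$ because $dr=d(t-a)\le dt+1$. Choose $r'\le r$ with
\[
\frac1d<\frac{r'}{1-t}\le\frac1{d-1}.
\]
The map $\Phi_{W_0}$ with parameters $t,r'$ is positive and has a diagonal Bloch matrix with entries in $[a,b]$. By Lemma~\ref{lem:extremal} it is not KS, a contradiction.

Scalar Bloch matrices in $[-1/(d-1),1]$ define positive maps. So for $[a,b]$ in this range every test map used above is positive, which proves the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:k}}

\begin{lemma}
\label{lem:dom}
Let $1\le k<d$. If $\Phi-c\Tr(\cdot)\I$ is $k$-positive for some $c\ge k\|T\|^2$, then $\Phi$ is $k$-KS.
\end{lemma}

\begin{proof}
The form \eqref{eq:F} depends only on $\sum_lX_l\otimes\psi_l$, so we may take the $\psi_l$ orthonormal. Adding multiples of $\I$ to the $X_l$, we may also assume that $\xi=\sum_l\Phi(X_l)\psi_l$ is orthogonal to every $\psi_j$.

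By $k$-positivity, the first sum in \eqref{eq:F} is at least $c\sum_l\|X_l\|_2^2$. If $\xi\ne0$, put $\phi=\xi/\|\xi\|$. Each $\kb\phi{\psi_l}$ is traceless and has unit norm, so \eqref{eq:adjoint} gives
\[
\|\xi\|=\sum_l\mel\phi{\Phi(X_l)}{\psi_l}\le\|T\|\sum_l\|X_l\|_2 .
\]
Hence $\|\xi\|^2\le k\|T\|^2\sum_l\|X_l\|_2^2$, and $F_\Phi\ge0$.
\end{proof}

To prove the theorem, take $t=0$ by \eqref{eq:shift} and consider
\[
\Sigma=\sum_{j,l=1}^k\mel{\psi_j}{\Phi(\kb{\chi_j}{\chi_l})}{\psi_l}.
\]
This depends only on $\sum_l\overline{\chi_l}\otimes\psi_l$. By the Schmidt decomposition we may take the $\psi_l$ orthonormal and the $\chi_l$ mutually orthogonal, with norms $x_l$. Then
\[
\|(\kb{\psi_j}{\psi_l})_0\|_2\,\|(\kb{\chi_j}{\chi_l})_0\|_2=x_jx_l\Bigl(1-\frac{\delta_{jl}}d\Bigr),
\]
and \eqref{eq:bloch} gives
\begin{align*}
\Sigma&\ge\frac\nu d\sum_lx_l^2-r\Bigl[\Bigl(\sum_lx_l\Bigr)^2-\frac1d\sum_lx_l^2\Bigr]\\
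&\ge c\sum_lx_l^2,\qquad c:=\frac{\nu-(kd-1)r}{d}.
\end{align*}
This says that $\Phi-c\Tr(\cdot)\I$ is $k$-positive. Condition \eqref{eq:ksuff} is $c\ge kr^2$, so Lemma~\ref{lem:dom} applies.

For $\nu=1$ and general $t$, condition \eqref{eq:ksuff} factors as $(kd\gamma-1)(\gamma+1)\le0$ with $\gamma=r/(1-t)$. This is \eqref{eq:ball}. Optimality follows from Lemma~\ref{lem:extremal} and the choices of $W$ made after it, with $\gamma$ slightly larger than $1/(kd)$. \qed

\subsection{Two consequences}

In the Hilbert--Schmidt norm, the largest ball of positive UTP maps about a point $T=t$ already consists of KS maps.

\begin{corollary}
Let $0\le t<1$. Every UTP map with $\|T-t\|_2\le(1-t)/(d-1)$ is KS. No larger radius guarantees even positivity.
\end{corollary}

\begin{proof}
Reduce to $t=0$ and put $R=1/(d-1)\le\kappa$. The left side of \eqref{eq:suff} is at most $(d-1)s_1+d(R^2-s_1^2)/2$. This increases in $s_1\in[0,R]$ and equals $1$ at $s_1=R$.

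For the second claim, use the map $\Phi'$ from the proof of Theorem~\ref{thm:sv}(b) with $\nu=1$ and $s_j=0$ for $j\ge2$. It has $\mel\psi{\Phi'(\kb\chi\chi)}\psi=(1-t)/d-\kappa s_1$, which is negative for $s_1>(1-t)/(d-1)$.
\end{proof}

\begin{corollary}
Let $L$ be a Hermiticity-preserving generator with $L=L^*$ and $L(\I)=0$. Suppose that its eigenvalues on traceless matrices lie in $[-\Gamma_+,-\Gamma_-]$, where $\Gamma_->0$. If
\[
\frac{\Gamma_+}{\Gamma_-}\le\frac{d+1}{d-1},
\]
then $e^{\theta L}$ is KS for all $\theta\ge0$. The constant is optimal.
\end{corollary}

\begin{proof}
For small $\epsilon>0$ the map $\id+\epsilon L$ satisfies Theorem~\ref{thm:interval}(iii). Compositions and limits of KS maps are KS, and hence so is $e^{\theta L}=\lim_n(\id+\theta L/n)^n$.

The maps $\Phi_{W_0}$ with $t\mp r=e^{-\theta\Gamma_\pm}$ form a semigroup of the stated kind. As $\theta\to0$ one has $\gamma\to(\Gamma_+-\Gamma_-)/(\Gamma_++\Gamma_-)<1$. This limit exceeds $1/d$ when the bound on the rates fails, and Lemma~\ref{lem:extremal} then applies for small $\theta>0$.
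\end{proof}

\section{Illustrative diagonal families on $M_3$}
\label{sec:examples}

Lemma~\ref{lem:pairs} and the form \eqref{eq:G} also give information that the extreme Bloch parameters alone cannot provide.

\subsection{An exactly solvable family}

Consider the $U(2)$-covariant UTP maps with
\begin{equation}
T=\diag(u,u,u,t,t,t,t,s).
\label{eq:family}
\end{equation}
For $u=t$ this is the example of Ref.~\cite{Rutkowski}. Define
\begin{gather*}
\beta=\frac{1-s}3,\qquad \alpha=\frac{1-u-\beta}2,\\
A=\alpha+u,\qquad B=1-2\beta,\\
h=A-t^2,\qquad g=B-t^2 .
\end{gather*}

\begin{theorem}
\label{thm:family}
The map \eqref{eq:family} is KS if and only if $\alpha$, $\beta$, $g$, $h$ and $A-u^2$ are nonnegative and
\begin{align}
\beta+\sqrt{(A-u^2)g}&\ge|t|(1-u),\label{eq:c1}\\
2\alpha h+2\sqrt{\alpha\beta gh}&\ge\beta(t^2-u^2).\label{eq:c2}
\end{align}
In particular, $T=\diag(t,t,t,t,t,t,t,s)$ defines a KS map if and only if
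\begin{equation}
-\frac13\le t\le1,\qquad \frac{3t^2-1}2\le s\le1 .
\label{eq:region}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:family}. The region \eqref{eq:region} is bounded by a parabola and two straight segments. It contains the point $(t,s)=(-1/3,1)$, where the spread is $4/3$.

\subsection{Indecomposable Kadison--Schwarz maps}

A map is \emph{decomposable} if it is the sum of a completely positive and a completely copositive map. The relation of this notion to Schwarz inequalities was studied by Robertson \cite{Robertson}. Yang, Leung and Tang \cite{YLT} proved that every $2$-positive map on $M_3$ is decomposable. Their theorem does not extend to KS maps, even with diagonal Bloch matrix. We know of no earlier example on $M_3$.

\begin{theorem}
\label{thm:indec}
For all sufficiently small $\eta>0$, the UTP map $\Phi_\eta$ on $M_3$ with
\begin{gather*}
T=\diag(-x,-x,y,-x,x,0,0,-y),\\
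x=\frac12+\frac\eta8,\qquad y=\frac{1-\eta}2,
\end{gather*}
is KS and indecomposable.
\end{theorem}

\begin{proof}
We have $\Phi_\eta=(1-\eta)\mathcal E+\eta\Theta$, where
\begin{align*}
\mathcal E(X)&=\tfrac12\sum_VV^\dagger XV,\quad V\in\{E_{23},E_{32},\lambda_3,\lambda_5\},\\
\Theta(X)&=\tau(X)\I-\tfrac58(X_{12}E_{12}+X_{21}E_{21}\\
&\hspace{6.5em}+X_{13}E_{31}+X_{31}E_{13}).
\end{align*}
Indeed, their Bloch matrices are $\frac12\diag(-1,-1,1,-1,1,0,0,-1)$ and $\frac58\diag(-1,-1,0,-1,1,0,0,0)$. Positivity and decomposability of sparse maps like $\Theta$ were studied in Refs.~\cite{Poderini,Sacchi}.

\medskip\noindent\textit{The KS property.}
From \eqref{eq:G},
\begin{equation}
G_{\mathcal E}(X,\psi,\phi)=\tfrac12\sum_V\|XV\psi-V\phi\|^2\ge0 .
\label{eq:GE}
\end{equation}
Let $\mathcal S$ be the compact set of triples with $\|\psi\|=1$, $\phi\perp\psi$ and $\|X\|_2^2+\|\phi\|^2=1$. Appendix~\ref{app:zeros} shows that $G_\Theta>0$ at every zero of $G_{\mathcal E}$ in $\mathcal S$. Hence $G_{\mathcal E}$ has a positive lower bound on the compact set $\mathcal S\cap\{G_\Theta\le0\}$. It follows that
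\[
G_{\Phi_\eta}=(1-\eta)G_{\mathcal E}+\eta G_\Theta>0\quad\text{on }\mathcal S
\]
for small $\eta>0$. By \eqref{eq:gauge} and homogeneity, $\Phi_\eta$ is KS.

\medskip\noindent\textit{Indecomposability.}
Write $[v]=\kb vv$ and $e_{ij}=e_i\otimes e_j$. The matrix
\[
R=[e_{11}+e_{22}]+[e_{13}+e_{31}]+[e_{12}]+[e_{21}]+[e_{33}]
\]
is positive, and so is its partial transpose
\[
[e_{12}+e_{21}]+[e_{11}+e_{33}]+[e_{22}]+[e_{13}]+[e_{31}].
\]
Therefore the Choi matrix $C_\Phi=\sum_{i,j}E_{ij}\otimes\Phi(E_{ij})$ of a decomposable map satisfies $\Tr(C_\Phi R)\ge0$. For a unital map,
\begin{align*}
\Tr(C_\Phi R)={}&3-\Phi(E_{22})_{33}-\Phi(E_{33})_{22}\\
&+2\re\bigl[\Phi(E_{12})_{12}+\Phi(E_{13})_{31}\bigr].
\end{align*}
This equals $0$ for $\mathcal E$ and $-1/6$ for $\Theta$. It thus equals $-\eta/6<0$ for $\Phi_\eta$.
\end{proof}

\section{Conclusions}

The KS property of a unital map on $M_d$ can be certified from three singular values of its shifted Bloch matrix and one eigenvalue of $\Phi^*(\I)$. For every $d\ge3$ this yields the exact admissible spread of the Bloch parameters, and a related estimate yields the optimal radius $(1-t)/(kd)$ for the $k$-KS property. On $M_3$ we have classified a three-parameter diagonal family and shown that diagonal KS maps can be indecomposable.

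Two questions remain open. When $s_2\ne s_3$, the optimal singular-value criterion lies between the bounds \eqref{eq:suff} and \eqref{eq:nec}, and we have not determined it. We also do not have a necessary and sufficient condition in closed form for all eight diagonal parameters on $M_3$.

\appendix

\section{Proof of Theorem~\ref{thm:family}}
\label{app:family}

\subsection{Reduction to two test vectors}

The map is self-adjoint. It multiplies $E_{12},E_{21}$ by $u$ and the other off-diagonal matrix units by $t$. It sends $E_{11},E_{22},E_{33}$ to
\[
\diag(A,\alpha,\beta),\quad\diag(\alpha,A,\beta),\quad\diag(\beta,\beta,B),
\]
respectively. Note that $A+\alpha+\beta=1$ and $2\alpha+\beta=1-u$.

The values of $F_\Phi$ at $(E_{12},e_1)$, $(E_{13},e_1)$, $(E_{13},e_3)$, $(E_{31},e_1)$ and $(E_{12},e_2)$ are $\alpha$, $\beta$, $g$, $h$ and $A-u^2$. So these numbers must be nonnegative, and we assume this from now on.

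By covariance under $U(2)\times U(1)$ we may take $\psi=(\sqrt p,0,\sqrt q)$ with $p+q=1$. By continuity we may omit finitely many values of $q$, including $0$ and $1$. The matrix $\rho$ of Lemma~\ref{lem:pairs} is the direct sum of $\rho_{22}=D:=\alpha p+\beta q$ and
\[
\begin{pmatrix}\rho_{11}&\rho_{13}\\ \rho_{31}&\rho_{33}\end{pmatrix}
=\begin{pmatrix}Ap+\beta q&t\sqrt{pq}\\ t\sqrt{pq}&\beta p+Bq\end{pmatrix}.
\]

The orthogonal complement of $\psi$ is spanned by $e_2$ and $\psi^\perp=(\sqrt q,0,-\sqrt p)$. Under conjugation by $\diag(1,-1,1)$, the matrix $\rho$ is even, while $K$ is odd for $\phi=e_2$ and even for $\phi=\psi^\perp$. The right side of \eqref{eq:pairs} is therefore the sum of its values on the even and odd parts of $X$. By the Cauchy--Schwarz inequality, it suffices to check \eqref{eq:pairs} for these two choices of $\phi$.

We use the elementary fact that, for $c_1,c_2\ge0$, the form $c_1p^2+c_2q^2+c_3pq$ is nonnegative for all $p,q\ge0$ if and only if $c_3+2\sqrt{c_1c_2}\ge0$.

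\subsection{The vector $\phi=e_2$}

Here $K=\kb{e_2}v$ with $v=(u\sqrt p,0,t\sqrt q)$, so \eqref{eq:pairs} means $\rho\ge\kb vv$. The diagonal entries of $\rho-\kb vv$ are nonnegative. Its $2\times2$ block has determinant
\begin{multline*}
\beta(A-u^2)p^2+\beta gq^2\\
+\bigl[(A-u^2)g+\beta^2-t^2(1-u)^2\bigr]pq .
\end{multline*}
This is nonnegative for all $p,q\ge0$ exactly when \eqref{eq:c1} holds. We now assume \eqref{eq:c1}, so that $\rho\ge0$.

\subsection{The vector $\phi=\psi^\perp$}

Let $Z=\diag(\sqrt{q/p},\sqrt{q/p},-\sqrt{p/q})$. Comparing entries gives
\[
K=Z(\rho-\beta\I),\qquad \Tr[Z^2(\rho-\beta\I)]=1-3\beta .
\]
If $\beta=0$, then $K=Z\rho$ and $\Tr(Z\rho Z)=1$, so \eqref{eq:pairs} follows from the Cauchy--Schwarz inequality. Condition \eqref{eq:c2} also holds automatically in this case.

Let $\beta>0$. Then $A>0$, since $A=0$ would force $u=0$, $\beta=1$ and $B<0$. Hence
\begin{align*}
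\delta&:=\rho_{11}\rho_{33}-t^2pq\\
&\phantom{:}=\beta Ap^2+\beta Bq^2+(AB+\beta^2-t^2)pq
\end{align*}
is not identically zero, and $\rho>0$ for all but finitely many $q$. For such $q$,
\begin{align*}
\frac{1-\Tr(K\rho^{-1}K^\dagger)}\beta&=3+\Tr[Z^2(\I-\beta\rho^{-1})]\\
&=2+\frac\alpha D+\frac n\delta,
\end{align*}
where
\[
n=(A-\beta)q\rho_{33}+(B-\beta)p\rho_{11}-t^2(p^2+q^2).
\]
Since $\rho_{11}+(A-\beta)q=A$ and $\rho_{33}+(B-\beta)p=B$,
\begin{align*}
2\delta+n&=A\rho_{33}+B\rho_{11}-t^2\\
&=(h-\beta A)p+(g-\alpha B)q .
\end{align*}
Thus $1-\Tr(K\rho^{-1}K^\dagger)$ has the sign of $Q=\alpha\delta+D(2\delta+n)$.

The coefficients of $p^2$ and $q^2$ in $Q$ are $\alpha h$ and $\beta g$. The coefficient of $pq$ is
\[
\alpha B(1+u)+\beta A-\beta^2u-(2\alpha+\beta)t^2 .
\]
Using $2A=1+u-\beta$ and $A=\alpha+u$, we find
\begin{multline*}
\alpha B(1+u)+\beta A-\beta^2u-2\alpha A-\beta u^2\\
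=\beta u(1-2\alpha-\beta-u)=0 .
\end{multline*}
Therefore
\[
Q=\alpha hp^2+\beta gq^2+\bigl[2\alpha h+\beta(u^2-t^2)\bigr]pq .
\]
This is nonnegative for all $p,q\ge0$ exactly when \eqref{eq:c2} holds. The first part of the theorem follows.

\subsection{The case $u=t$}

Now $A-u^2=h$, and \eqref{eq:c2} follows from the sign conditions. The conditions $\beta,g\ge0$ are the bounds on $s$ in \eqref{eq:region}. They imply $|t|\le1$ and $\alpha\ge(1-t)^2/4\ge0$.

Put $w=(1-t)(1+3t)/3$ and $\varepsilon=(s-t)/6$. Then
\[
h=w+\varepsilon,\quad g=w+4\varepsilon,\quad \beta+t(1-t)=w-2\varepsilon,
\]
and consequently
\begin{equation}
gh-[\beta+t(1-t)]^2=9w\varepsilon .
\label{eq:gh}
\end{equation}

Suppose $t<-1/3$. Then $w<0$, so $g\ge0$ forces $\varepsilon>0$ and $\beta+t(1-t)<0$. If $h\ge0$, then \eqref{eq:gh} gives $\sqrt{gh}<|t|(1-t)-\beta$, and \eqref{eq:c1} fails. So the map is not KS.

Suppose $t\ge-1/3$. Then $w\ge0$ and $h=(3w+g)/4\ge0$. Condition \eqref{eq:c1} holds in each of the three possible cases.
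\begin{itemize}
\item If $\varepsilon\ge0$, then \eqref{eq:gh} gives $\sqrt{gh}\ge|t|(1-t)-\beta$.
\item If $\varepsilon<0$ and $t\le0$, then $\beta-|t|(1-t)=w-2\varepsilon>0$.
\item If $\varepsilon<0$ and $t>0$, then $h>g$, and so $\beta+\sqrt{gh}\ge\beta+g=2\alpha+t(1-t)$.
\end{itemize}
This proves \eqref{eq:region}. \qed

\section{The zeros of $G_{\mathcal E}$}
\label{app:zeros}

Let $\psi\ne0$, and denote the components of $\psi,\phi$ by $\psi_j,\phi_j$. Call a triple \emph{trivial} if $X=z\I$ and $\phi=z\psi$ for some $z$. The set $\mathcal S$ contains no trivial triple. We show that $G_\Theta>0$ at every nontrivial zero of $G_{\mathcal E}$. In doing so we may use the shift \eqref{eq:gauge} and rescale.

By \eqref{eq:GE}, the zeros are the solutions of
\begin{align}
\psi_3Xe_2&=\phi_3e_2,\label{eq:z1}\\
\psi_2Xe_3&=\phi_2e_3,\label{eq:z2}\\
X(\psi_1e_1-\psi_2e_2)&=\phi_1e_1-\phi_2e_2,\label{eq:z3}\\
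X(\psi_3e_1-\psi_1e_3)&=\phi_3e_1-\phi_1e_3.\label{eq:z4}
\end{align}

\noindent\textit{Case 1: $\psi_3=0$.}
Equation \eqref{eq:z1} gives $\phi_3=0$. Equations \eqref{eq:z2} and \eqref{eq:z4} then give $Xe_3=ze_3$ and $\phi=z\psi$ for some $z$. Shift to $z=0$ and normalize $\psi$. By \eqref{eq:z3}, $X=\kb\xi\chi$ with $\chi=(\overline{\psi_2},\overline{\psi_1},0)$, and $\xi\ne0$ for a nontrivial triple. Hence
\[
G_\Theta\ge\|\xi\|^2\Bigl(\frac13-\frac54|\psi_1\psi_2|^2\Bigr)\ge\frac{\|\xi\|^2}{48}>0 .
\]

In the remaining cases $\psi_3\ne0$. We shift so that $\phi_3=0$, and \eqref{eq:z1} gives $Xe_2=0$.

\medskip\noindent\textit{Case 2: $\psi_2\ne0$.}
By \eqref{eq:z2} and \eqref{eq:z4}, both $Xe_3$ and $Xe_1$ are multiples of $e_3$. Then \eqref{eq:z3} forces $\phi_1=\phi_2=0$. Equations \eqref{eq:z2} and \eqref{eq:z4} now give $X=0$, so the triple is trivial.

\medskip\noindent\textit{Case 3: $\psi_1=\psi_2=0$.}
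Equations \eqref{eq:z3} and \eqref{eq:z4} give $\phi=0$ and $Xe_1=0$. Thus $X=\kb\xi{e_3}$ with $\xi\ne0$, and $G_\Theta=\|\xi\|^2|\psi_3|^2/3>0$.

\medskip\noindent\textit{Case 4: $\psi_2=0$ and $\psi_1\ne0$.}
Rescale so that $\psi=(1,0,\zeta)$. The equations give $\phi=ze_1$ and
\[
X=z(E_{11}+E_{33}+\zeta E_{13}).
\]
For a nontrivial triple $z\ne0$, and we may take $z=1$. Then
\begin{align*}
G_\Theta&=\frac{(2+|\zeta|^2)(1+|\zeta|^2)}3-\frac54|\zeta|^2-\frac43+1\\
&=\frac{1+|\zeta|^4}3-\frac{|\zeta|^2}4>0 .
\end{align*}
This exhausts all cases. \qed

\end{document}
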